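# String Constraints with ReplaceAll and Lengths Are Decidable up to Any Relative Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Straight-line string constraints with the replaceAll function and regular constraints are decidable. One comparison of lengths makes them undecidable, provided that replacement strings may be variables. Decision procedures that support lengths have therefore required constant replacements, which excludes applications such as template instantiation.

We show that the undecidability depends on comparing lengths exactly. For the full logic and every $\delta>0$, we give an algorithm that either proves a formula unsatisfiable or establishes that it has a solution up to a factor $1+\delta$. The error affects only inequalities that depend on a variable replacement. All string operations, regular constraints, disequalities and other inequalities hold exactly. No bound on the strings is assumed, and the algorithm runs in exponential space, the bound known for the logic without lengths.

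We also obtain exact decidability in exponential space when the results of variable replacements are bounded only from below, when they are bounded only from above, and when there is a single such replacement whose result is only concatenated. Each result comes with a matching undecidability result: for error terms with a power saving, for one bound of each kind, and for two replacements.

## 1 Introduction

Symbolic execution of string-manipulating programs produces formulas in which each variable is defined at most once, from earlier variables. These *straight-line* formulas are the basis of several decision procedures [17, 5, 6]. Chen, Chen, Hague, Lin and Wu [5] proved that they remain decidable, in EXPSPACE, with the function $\mathsf{replaceAll}(y,e,z)$, where $e$ is a regular expression and the replacement $z$ is a variable. They also proved that adding one constraint $|x|=|y|$ destroys decidability, since replaceAll multiplies lengths.

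This leaves two incomparable decidable logics. One allows variable replacements but no length constraints [5, 6]. The other allows length constraints but only constant replacements [17, 7]. Many verification conditions need both.

**Example 1.1.** A server fills in a template and then escapes the result:
$$\mathit{page}=\mathsf{replaceAll}(\mathit{temp},\texttt{\{\{name\}\}},\mathit{user})\ \wedge\ \mathit{out}=\mathsf{replaceAll}(\mathit{page},\texttt{<},\texttt{\&lt;}).$$
Both inputs have passed validators given by regular expressions. Suppose that the buffers for $\mathit{page}$ and $\mathit{out}$ have capacities $4(|\mathit{temp}|+|\mathit{user}|)$ and $2|\mathit{page}|$. The conditions for an overflow are
$$4|\mathit{temp}|+4|\mathit{user}|+1\le|\mathit{page}|\qquad\text{and}\qquad 2|\mathit{page}|+1\le|\mathit{out}|.$$
Neither belongs to the two logics above. We decide the first exactly. For the second, with $\delta=1/100$, our algorithm either proves that no overflow occurs, or establishes that some valid input fills more than 99% of the buffer. ∎

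**Contribution.** We study straight-line constraints with concatenation, replaceAll, functional transducers, regular constraints, and linear constraints on lengths and letter counts.

- The whole logic is decidable up to any relative error, in exponential space (Theorem 4.1). Decidability persists with substring, character and IndexOf operations, the last with constant patterns (Proposition 10.1).
- It is exactly decidable in EXPSPACE if the lengths that depend on variable replacements are bounded only from below, or only from above (Theorem 4.2). In these two cases decidability also survives unrestricted word equations on inputs (Proposition 10.2).
- It is exactly decidable in EXPSPACE if there is one variable replacement and its result is only concatenated (Theorem 4.3).
- The next step beyond each of these three results is undecidable (Theorem 4.4).

These results address the length barrier identified in [5]. They do not settle the older question, also recalled there, of whether satisfiability of word equations is in NP.

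**Organisation.** Section 2 gives preliminaries and Section 3 defines the language. Section 4 states the results and Section 5 outlines the method. Section 6 eliminates the strings, and Sections 7–9 give the decision procedures. Sections 10 and 11 treat decidable and undecidable extensions. Section 12 discusses related work.

## 2 Preliminaries

**General notation.** The set $\mathbb N$ contains $0$, logarithms are binary, and $\varepsilon$ is the empty string. The length of $u$ is $|u|$, and $|u|_a$ is the number of occurrences of the letter $a$ in $u$. A quantity is *exponential* if it is at most $2^{n^{O(1)}}$, where $n$ is the size of the input formula. Nondeterministic space bounds are made deterministic by Savitch's theorem.

**Graphs and transducers.** A *graph* is a finite directed multigraph whose transitions are labelled in $\Sigma\cup\{\varepsilon\}$. The *count vector* of a path records how often it uses each transition.

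A *transducer* $T$ has an initial state $s_0$ and a final state $s_f$. Each transition reads a letter, or writes a symbol of $\Sigma\cup\{\square\}$, or does neither. Transducers are assumed *functional*: all accepting paths with input $u$ have the same output $T(u)$. We write $w[v]$ for the result of substituting $v$ for every $\square$ in $w$.

**Arithmetic.** A *positive polynomial* has coefficients in $\mathbb N$, and its *weight* is the sum of its coefficients. A *positive circuit* uses $+$, $\times$ and constants from $\mathbb N$. We need three standard facts.

**Fact 2.1** (cf. [21, Theorem 17.1]). *Let $Ax\le b$ have $k$ unknowns, any number of rows, and integer entries of absolute value at most $h\ge1$. Put $N=(k+1)!\,h^k$. Every solution in $\mathbb N^k$ has the form*
$$\beta+\lambda_1\pi_1+\dots+\lambda_k\pi_k,$$
*where $\lambda_l\in\mathbb N$, the vectors $\beta,\pi_l$ lie in $\{0,\dots,N\}^k$, $A\beta\le b$, and $A\pi_l\le0$.*

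*Proof.* Write the solution as a convex combination of vertices of $\{x\ge0:Ax\le b\}$ plus a nonnegative combination of at most $k$ integral extreme rays. By Cramer's rule, these vertices and rays can be taken to have entries at most $k!\,h^k$. Let $\lambda_l$ be the integer parts of the coefficients of the rays, and let $\beta$ be the remainder. ∎

**Fact 2.2** ([11]). *An $\mathbb N$-linear combination of vectors in $\mathbb Z^d$ with entries of absolute value at most $M$ is an $\mathbb N$-linear combination of at most $2d\log(4dM)$ of these vectors.*

**Fact 2.3.** *Let $F$ be a polynomial of degree at most $\Delta$ with $F(\lambda)\ne0$. Suppose that each set $I_j$ either equals $\{\lambda_j\}$ or has more than $\Delta$ elements. Then $F$ is nonzero somewhere on $\prod_jI_j$.*

*Proof.* Change one coordinate at a time. A nonzero univariate polynomial of degree at most $\Delta$ has at most $\Delta$ roots. ∎

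## 3 The core constraint language

### 3.1 The replaceAll function

We use the semantics of [5]. The value $\mathsf{replaceAll}(u,e,v)$ is obtained by replacing the leftmost and longest match of $e$ by $v$ and continuing after the match. If $e$ matches $\varepsilon$, then after each match the process stops if the input is exhausted, and otherwise copies one letter before it continues.

The following is a variant of the parsing automaton of [5].

**Lemma 3.1.** *From $e$ one can construct a transducer $T_e$ with $2^{O(|e|)}$ states such that $\mathsf{replaceAll}(u,e,v)=T_e(u)[v]$ for all $u,v$.*

*Proof.* Take an $\varepsilon$-free NFA for $e$ with $O(|e|)$ states and initial state $q_0$. The transducer keeps a set $S$ of NFA states, initially empty. Inside a match it also keeps a set $Z$. Reading a letter replaces these sets by their successor sets, and is forbidden if the new $S$ contains a final state.

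To open a match, $T_e$ writes $\square$ and sets $Z=\{q_0\}$. Letters inside a match are not copied. The match may be closed when $Z$ contains a final state. Then $Z$ is added to $S$, which verifies that no longer match exists.

If $e$ does not match $\varepsilon$, then outside a match $T_e$ may copy a letter after adding $q_0$ to $S$. This verifies that no match starts at that letter. The transducer accepts outside a match.

If $e$ matches $\varepsilon$, then $T_e$ begins by opening a match, copies exactly one letter between consecutive matches, and accepts only after closing a match. In both cases the accepting paths follow precisely the prescribed parse. ∎

### 3.2 Straight-line constraints with lengths

**Definition 3.2.** A *constraint* is a conjunction $C=\varphi\wedge\psi\wedge\chi$ of the following parts.

- $\varphi$ is a sequence of definitions of distinct string variables. Each applies concatenation, replaceAll with a regular pattern, or a transducer over $\Sigma$. Its operands are constants, previously defined variables, or *source variables*, which have no definition.
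- $\psi$ is a conjunction of regular constraints $x\in e$.
- $\chi$ is a positive Boolean combination of *inequalities* $s\le t$ and *disequalities* $s\ne t$. Here $s$ and $t$ are $\mathbb N$-linear combinations, with binary coefficients, of $1$, variables over $\mathbb N$, and terms $|x|$ and $|x|_a$.

Negations and negative coefficients can be removed in the usual way, so $\chi$ can express every integer constraint of [5].

We normalise $\varphi$ as follows. A replaceAll with a constant subject is unfolded into concatenations. A constant replacement is written directly by the transducer of Lemma 3.1. Any other constant becomes a source variable with a singleton regular constraint. There remain polynomially many definitions, with transducers of exponential size, of the forms
$$x=y\circ z,\qquad x=T(y),\qquad x=T(y)[z].$$

**Definition 3.3.** Definitions of the third form are *dynamic*. A string variable is *nonlinear* if its definition is dynamic or uses a nonlinear variable. Otherwise it is *linear*. An inequality is *nonlinear* if it mentions a nonlinear variable, and *linear* otherwise.

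In Example 1.1, $\mathit{temp}$ and $\mathit{user}$ are linear, while $\mathit{page}$ and $\mathit{out}$ are nonlinear.

## 4 The satisfiability problem

For rational $\delta\in(0,1]$, let $C_\delta$ be obtained from $C$ by weakening every nonlinear inequality $s\le t$ to $s\le(1+\delta)t$. Nothing else changes. Our main result is the following.

**Theorem 4.1.** *There is an algorithm that, given $C$ and $\delta$, outputs a true statement among "$C$ is unsatisfiable" and "$C_\delta$ is satisfiable". It uses space $2^{|C|^{O(1)}}$ times a polynomial in the bit length of $\delta$.*

Thus the algorithm decides $C$ whenever $C$ and $C_\delta$ are equisatisfiable.

Call $C$ *lower-bounded* if nonlinear variables occur in inequalities only on right-hand sides, and *upper-bounded* if they occur there only on left-hand sides. Disequalities are unrestricted in both cases.

**Theorem 4.2.** *Satisfiability is in EXPSPACE for lower-bounded constraints and for upper-bounded constraints.*

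**Theorem 4.3.** *Satisfiability is in EXPSPACE for constraints with one dynamic definition in which every other nonlinear variable is defined by concatenation.*

The next theorem gives the limits of these three results, in the same order.

**Theorem 4.4.**

1. *Fix $0<\gamma<1$. No algorithm has the property of Theorem 4.1 if nonlinear inequalities are weakened only to $s\le t+t^{1-\gamma}$.*
2. *Satisfiability is undecidable for $\chi$ of the form $|x|\le\mathfrak n\wedge\mathfrak n\le|y|$, where $\mathfrak n$ is an integer variable.*
3. *Satisfiability is undecidable when $\varphi$ consists of two replaceAll definitions whose operands are source variables.*

## 5 Outline of decision procedures

We first remove the definitions one at a time, as in [5], while keeping track of how often each automaton transition is used. These counts add under concatenation and multiply under replacement. The counts of the source variables form semilinear sets. This yields a parametrisation of all lengths by positive polynomials in free parameters over $\mathbb N$.

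The linear inequalities can be absorbed into the parametrisation, so they hold for every choice of parameters. This is important because rounding a parameter then violates no exact constraint, except possibly a disequality, which a small perturbation repairs.

For Theorem 4.1 we round the parameters to floating-point numbers and shrink their exponents. For Theorem 4.2 we find a scale at which every inequality is either linear or has room to spare. For Theorem 4.3 all products share one factor.

## 6 From strings to polynomials

Fix a set $I$ of atoms of $\chi$. Call an assignment *admissible* if it satisfies $\varphi$, $\psi$ and the linear inequalities in $I$. Its *profile* lists the values of all integer variables and all terms $|x|_a$.

**Proposition 6.1.** *There is a nondeterministic exponential-space procedure whose successful runs output positive circuits, each defining a map on some $\mathbb N^k$, with the following properties.*

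1. *The union of the images of these maps is the set of profiles of admissible assignments.*
2. *The size of the circuit and $k$ are exponential. Every gate has exponential degree and doubly exponential weight.*
3. *The outputs for integer variables and linear string variables have degree at most one.*

*Proof.* A *request* for a variable $x$ is a triple $(G,p,q)$ of a graph and two states. A *witness* for it is a path from $p$ to $q$ labelled by the value of $x$.

Initially, each regular constraint gives one request. In addition, each variable has a *measuring request*, whose graph has one state and one loop for each letter. Its unique witness has count vector $(|x|_a)_{a\in\Sigma}$.

**Step I: passing requests to the sources.** Process the definitions from last to first. Let $\rho=(G,p,q)$ be a request for the variable $x$ being processed, and let $Q$ be the state set of $G$.

If $x=y\circ z$, guess $q'\in Q$. Create the requests $\rho_y=(G,p,q')$ for $y$ and $\rho_z=(G,q',q)$ for $z$.

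If $x=T(y)[z]$, guess $R\subseteq Q\times Q$. If $x=T(y)$, take $R=\emptyset$. Build a graph $G'$ whose states are pairs of states of $G$ and $T$. It has the following transitions, some of which carry an *origin*.

- For a non-writing transition $s\to s'$ of $T$ and $u\in Q$: a transition $(u,s)\to(u,s')$, labelled by the letter read or by $\varepsilon$.
- For a transition $s\to s'$ writing $a\in\Sigma$ and an $a$-transition $g:u\to v$ of $G$: an $\varepsilon$-transition $(u,s)\to(v,s')$ with origin $g$.
- For a transition $s\to s'$ writing $\square$ and $(u,v)\in R$: an $\varepsilon$-transition $(u,s)\to(v,s')$ with origin $(u,v)$.
- For an $\varepsilon$-transition $g:u\to v$ of $G$ and a state $s$ of $T$: an $\varepsilon$-transition $(u,s)\to(v,s)$ with origin $g$.

Create the request $\rho_y=(G',(p,s_0),(q,s_f))$ for $y$. For each $(u,v)\in R$, create the request $\rho_{uv}=(G,u,v)$ for $z$.

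Along a chain of requests, the number of states is multiplied by at most the size of one transducer at each step, and chains have polynomial length. Each request creates at most $1+|Q|^2$ others. Hence the sizes of all graphs and the total number of requests are exponential.

**Step II: computing the counts.** Suppose that values of the sources and witnesses for their requests are given. We construct witnesses for all other requests, in program order. Write $c_\rho$ for the count vector of the witness for $\rho$.

For concatenation, join the two witnesses. Then
$$c_\rho=c_{\rho_y}+c_{\rho_z}.\tag{1}$$

For a transducer, the witness for $\rho_y$ projects to an accepting path of $T$. By functionality, its output is $T(y)$. Replace each transition with origin $g$ by $g$, replace each transition with origin $(u,v)$ by the witness for $\rho_{uv}$, and delete the others. The result is a witness for $\rho$. Let $m_o$ be the sum of the entries of $c_{\rho_y}$ over the transitions with origin $o$. Then
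$$c_\rho[g]=m_g+\sum_{(u,v)\in R}m_{(u,v)}\,c_{\rho_{uv}}[g].\tag{2}$$

Thus $\varphi\wedge\psi$ holds, and (1) and (2) compute the true letter counts at the measuring requests. This is so for any choice of witnesses at the sources.

Conversely, let an assignment satisfy $\varphi\wedge\psi$. We can make the guesses of Step I so that every request has a witness. For concatenation, take the state at the boundary of $y$ and $z$. For a transducer, cut the witness for $\rho$ according to the output of an accepting path of $T$. Let $R$ consist of the pairs of endpoints of the pieces that read copies of $z$.

**Step III: parametrising the sources.** For each source variable, form the product $K$ of the graphs of its requests. A transition of $K$ either moves all components on one letter or moves one component on $\varepsilon$. Record the component transitions used in a vector of $\{0,1\}^d$, where $d$ is exponential. The number $\nu$ of states of $K$ is doubly exponential, and a state fits in exponential space. Paths between the two designated tuples of states describe exactly the values of the source together with witnesses for its requests.

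Consider such a path, and mark the first visit to each state. If the path has more than $\nu(\nu+1)$ transitions, then some unmarked stretch contains a cycle of length at most $\nu$. Deleting that cycle preserves the set of visited states. Hence the vector of the path is that of a *base path* of length at most $\nu(\nu+1)$, plus vectors of cycles of length at most $\nu$ that meet the base path. By Fact 2.2, exponentially many different cycles suffice.

The procedure guesses this many states, a short cycle through each, and a base path visiting all of them. It stores only these states, the current state, a step counter and the accumulated vectors. We obtain an expression $\beta+\sum_jn_j\pi_j$ with free parameters $n_j\in\mathbb N$. Every value of it is the vector of a path, and every path is covered by some guess.

Substitute these expressions into (1) and (2), and add one parameter for each integer variable. This gives a positive circuit of exponential size. Each definition at most doubles the maximal degree. It raises the maximal weight from $W$ to at most an exponential multiple of $W^2$. This proves (2) of the proposition. Products occur only at dynamic definitions, which proves (3).

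**Step IV: absorbing the linear inequalities.** By (3), the linear inequalities in $I$ form a linear system in the parameters, with doubly exponential entries. Guess $\beta,\pi_1,\dots,\pi_k$ within the bound of Fact 2.1. Check that $\beta$ solves the system and that the $\pi_l$ solve its homogeneous part. Then substitute $\beta+\sum_l\lambda_l\pi_l$ for the parameters.

The guessed numbers have exponentially many bits, so (2) and (3) are preserved. Fact 2.1 gives (1). ∎

To solve $C$, guess a set $I$ of atoms whose conjunction implies $\chi$ propositionally, and apply Proposition 6.1. What remains is a **polynomial system**: at most $r$ conditions
$$P\le Q\qquad\text{or}\qquad P\ne Q$$
on a vector in $\mathbb N^k$, where $P$ and $Q$ are positive polynomials of degree at most $D$ and weight at most $H$. We take $r,k,D,H\ge1$. Here $r$ is polynomial, while $k$, $D$ and $\log H$ are exponential.

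Put $\Delta=rD$, and let $F$ be the product of the differences $P-Q$ over all disequalities. Then $F$ has degree at most $\Delta$, and the disequalities together say that $F\ne0$.

## 7 Decision procedure: the approximate case

Let $0<\eta\le1/10$. Let $p$ be the least positive integer with
$$\bigl(1+(\Delta+2)2^{-p}\bigr)^D\le1+\eta,$$
and put
$$B=\lceil pD+\log H+\log(1/\eta)\rceil,\qquad E=(k+1)!\,(B+1)^k.$$
Note that $p=O(\log(2\Delta/\eta))$ and $B\ge D$.

**Lemma 7.1.** *If the polynomial system has a solution, then there is a vector $n'$ of the form*
$$n'_j=m_j2^{f_j}+d_j,\qquad 0\le m_j<2^p,\quad 0\le f_j\le E,\quad 0\le d_j\le\Delta,$$
*such that $F(n')\ne0$, and $P(n')\le(1+6\eta)Q(n')$ for every inequality $P\le Q$.*

*Proof.* Let $n$ be a solution.

**Rounding.** Let $e_j\ge0$ be least such that $m_j=\lfloor n_j/2^{e_j}\rfloor<2^p$, and put $u_j=m_j2^{e_j}$. If $e_j=0$, then $u_j=n_j$. Otherwise $m_j\ge2^{p-1}$. Hence $u\le n\le(1+2^{1-p})u$, and every inequality satisfies
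$$P(u)\le P(n)\le Q(n)\le(1+\eta)Q(u).\tag{3}$$

**Shrinking the exponents.** For all $\alpha,\alpha'\in\mathbb N^k$ with coordinate sum at most $D$, impose one condition on an unknown $f\in\mathbb N^k$:

- $\langle\alpha-\alpha',f\rangle=\langle\alpha-\alpha',e\rangle$, if the latter lies in $[-B,B]$;
- $\langle\alpha-\alpha',f\rangle\ge B+1$, if $\langle\alpha-\alpha',e\rangle>B$;
- $\langle\alpha-\alpha',f\rangle\le-B-1$, if $\langle\alpha-\alpha',e\rangle<-B$.

This system has the solution $e$, and its entries are at most $B+1$ in absolute value. Fact 2.1 does not depend on the number of rows, so there is a solution $f$ with entries at most $E$. Taking $\alpha$ to be a unit vector and $\alpha'=0$ shows that $f_j=0$ exactly when $e_j=0$. Put $v_j=m_j2^{f_j}$.

Fix an inequality $P\le Q$. If all monomials of $P$ and $Q$ vanish at $m$, then both sides vanish at $v$. Otherwise, among the nonvanishing monomials choose one whose exponent vector $\alpha$ maximises $\langle\alpha,e\rangle$. Define
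$$p_1=\frac{P(u)}{2^{\langle\alpha,e\rangle}},\quad q_1=\frac{Q(u)}{2^{\langle\alpha,e\rangle}},\quad p_2=\frac{P(v)}{2^{\langle\alpha,f\rangle}},\quad q_2=\frac{Q(v)}{2^{\langle\alpha,f\rangle}}.$$

A monomial of $P$ with exponent $\alpha'$ and coefficient $c$ contributes $c\,m^{\alpha'}2^{\langle\alpha'-\alpha,e\rangle}$ to $p_1$. If it does not vanish and $\langle\alpha'-\alpha,e\rangle\ge-B$, it contributes the same amount to $p_2$. The remaining monomials contribute at most $H2^{pD-B}\le\eta$ in total, to each of $p_1$ and $p_2$. The same holds for $Q$. Therefore
$$|p_1-p_2|\le\eta,\qquad|q_1-q_2|\le\eta.$$

The chosen monomial shows that $\max(p_1,q_1)\ge1$. By (3), $q_1\ge1/(1+\eta)$, and so $\eta\le1.1\,\eta q_1$. It follows that
$$p_2\le(1+2.1\eta)q_1,\qquad q_2\ge(1-1.1\eta)q_1.$$
As $\eta\le1/10$, we conclude that $P(v)\le(1+4\eta)Q(v)$.

**Restoring the disequalities.** If $e_j=0$, then $v_j=n_j$, and we put $d_j=0$. By Fact 2.3, the other $d_j$ can be chosen in $\{0,\dots,\Delta\}$ so that $F(v+d)\ne0$. For these other coordinates, $v_j\ge2^p$. Thus $n'=v+d$ satisfies $v\le n'\le(1+\Delta2^{-p})v$, and
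$$P(n')\le(1+\eta)(1+4\eta)Q(v)\le(1+6\eta)Q(n').\qquad∎$$

*Proof of Theorem 4.1.* Put $\eta=\delta/10$. Guess the polynomial system, and then the numbers $m_j,f_j,d_j$ within the bounds of Lemma 7.1. The vector $n'$ may be too large to write down, but this description fits in the stated space.

Extend the circuit by gates adding $d_j$ to the inputs $m_j2^{f_j}$, and let $s$ be its number of gates. Evaluate it in floating-point arithmetic with $w=s+\lceil\log(1/\eta)\rceil+3$ mantissa bits, always rounding down. There are no subtractions. By induction, the true value of the $i$-th gate exceeds the computed value by a factor of at most $(1+2^{1-w})^{2^i-1}\le1+\eta$. Exponents are at most $O(\log H+D(p+E))$, so they too fit in the stated space.

Let $\tilde P,\tilde Q$ denote the computed values. Check that
$$\tilde P\le(1+8\eta)\tilde Q$$
for every inequality. For every disequality, guess a modulus and check by modular evaluation that the two sides differ at $n'$. A nonzero integer with $b$ bits has a non-divisor of size $O(b)$, so the modulus also fits in the stated space. Accept if all checks succeed.

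If $C$ is satisfiable, then some run accepts, by Lemma 7.1 and $(1+6\eta)(1+\eta)\le1+8\eta$. If some run accepts, then at its vector $n'$ the disequalities hold, and
$$P\le(1+\eta)(1+8\eta)Q\le(1+\delta)Q$$
for every inequality. Proposition 6.1 provides an admissible assignment with this profile, and it satisfies $C_\delta$. The algorithm outputs "$C_\delta$ is satisfiable" if some run accepts, and "$C$ is unsatisfiable" otherwise. ∎

## 8 Decision procedure: the one-sided case

For a lower-bounded constraint, every inequality $P\le Q$ of the polynomial system has $\deg P\le1$. For an upper-bounded constraint, every inequality has $\deg Q\le1$. We call these the *lower case* and the *upper case*.

There are exponentially many parameters, so fixing them one at a time would give too weak a bound. The following argument uses only $r+1$ scales.

**Lemma 8.1.** *In both cases, a solvable polynomial system has a solution whose entries have at most $(2kD)^{O(r)}\log(2rH)$ bits.*

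*Proof.* For an integer $\Lambda\ge1$ define, in this order,
$$h=H\Lambda^D,\quad N=(k+1)!\,h^k,\quad t=3kHN+2\Delta+2,\quad M=3kNt,\quad\Phi(\Lambda)=7HM^D.$$
Put $\Lambda_0=1$ and $\Lambda_{i+1}=\Phi(\Lambda_i)$. Since $\log\Phi(\Lambda)=O(kD^2\log(2krDH\Lambda))$, the number $\Lambda_{r+1}$ obeys the claimed bound.

Let $n$ be a solution with least coordinate sum. For each inequality, consider the monomials on either side that have degree at least two and do not vanish at $n$. For each such monomial, take the second largest of its variable factors at $n$, counted with multiplicity. Let $\theta$ be the maximum of these values, or $0$ if there is no such monomial.

One of the $r+1$ intervals $(\Lambda_i,\Lambda_{i+1}]$, for $0\le i\le r$, contains none of the numbers $\theta$. Fix such an $i$ and put $\Lambda=\Lambda_i$. Call an inequality *tame* if $\theta\le\Lambda$, and *loose* if $\theta>\Phi(\Lambda)$. Every inequality is one or the other.

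Fix all coordinates with $n_j\le\Lambda$ at their values in $n$, and require all other coordinates to be at least $1$. Each tame inequality then becomes linear, with entries at most $h$ in absolute value. Apply Fact 2.1 to these requirements and the tame inequalities:
$$n=\beta+\sum_{l=1}^k\lambda_l\pi_l .$$
For every $\lambda'\in\mathbb N^k$, the vector $n'=\beta+\sum_l\lambda'_l\pi_l$ satisfies the tame inequalities and has the same zero coordinates as $n$.

Call $l$ *large* if $\lambda_l>t+\Delta$. In both cases below, we keep $\lambda'_l=\lambda_l$ for all other $l$. For each large $l$, we choose $\lambda'_l$ from a given set of $\Delta+1$ values. By Fact 2.3, this can be done so that $F(n')\ne0$.

**The lower case.** Choose $\lambda'_l\in\{t,\dots,t+\Delta\}$ for large $l$. All entries of $n'$ are then at most $N+k(t+\Delta)N\le M$.

Let $P\le Q$ be loose. Some monomial of $Q$ is nonzero at $n$ and has two factors exceeding $M$ there. Each of these factors has a nonzero entry in some $\pi_l$ with $l$ large, so it is at least $t$ at $n'$. The other factors are at least $1$. Hence
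$$Q(n')\ge t^2\ge HM\ge P(n').$$
So $n'$ is a solution with entries at most $M\le\Lambda_{r+1}$.

**The upper case.** Let $b=\beta+\sum_{l\text{ not large}}\lambda_l\pi_l$. Then $b\le n$, and the entries of $b$ are at most $M$. We show that $n=b$.

Suppose not. For large $l$, choose
$$\lambda'_l\in\{\lfloor\lambda_l/2\rfloor-\Delta,\dots,\lfloor\lambda_l/2\rfloor\}.$$
Then $n'=(b+n)/2-\xi$, where the entries of $\xi$ lie between $0$ and $k(\Delta+1)N\le M$. In particular, $n'$ has smaller coordinate sum than $n$.

Let $P\le Q$ be loose, and write
$$g(\tau)=P(b+\tau(n-b))=\sum_da_d\tau^d,\qquad A=\sum_{d\ge2}a_d.$$
All $a_d$ are nonnegative. Expand the monomial of $P$ that attains $\theta$, and keep the terms that take the $\tau$-part of both of its two largest factors. The other factors are at least $1$ at $n$, so
$$A\ge(\theta-M)^2\ge6HM^D.$$
Since $P$ is monotone and $g(1)=P(n)\le Q(n)$,
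$$P(n')\le g(\tfrac12)\le\frac{g(0)+g(1)}2-\frac A4\le\frac{HM^D}2+\frac{Q(n)}2-\frac{3HM^D}2\le\frac{Q(n)}2-HM.$$
Since $Q$ is positive of degree at most one,
$$Q(n')\ge\frac{Q(b)+Q(n)}2-HM\ge\frac{Q(n)}2-HM.$$
Thus $n'$ is a solution, contradicting the choice of $n$. Hence $n=b$, and its entries are at most $M\le\Lambda_{r+1}$. ∎

*Proof of Theorem 4.2.* Guess the polynomial system. Since $r$ is polynomial and $k,D,\log H$ are exponential, the bound of Lemma 8.1 is exponential. Guess a vector within that bound and evaluate the circuit exactly. Every gate value has exponentially many bits. ∎

The lower-bounded fragment is NEXPTIME-hard. Indeed, over unary strings it expresses linear constraints together with atoms $x\le yz$, and satisfiability of such systems is NEXPTIME-complete [4].

## 9 Decision procedure: the single-replacement case

*One-parametric Presburger arithmetic* extends Presburger arithmetic with multiplication by one distinguished free variable $t$. Mansutti and Starchak [18] proved that satisfiability of its existential formulas, where the value of $t$ is also sought, is in NP.

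*Proof of Theorem 4.3.* Let $x=T(y)[z]$ be the dynamic definition. Both $y$ and $z$ are linear. Add the definition $\hat y=T(y)$, regarding $\square$ as an ordinary letter that occurs only in $\hat y$. This variable is linear, and for $a\in\Sigma$,
$$|x|_a=|\hat y|_a+|\hat y|_\square\cdot|z|_a.\tag{4}$$
The other nonlinear variables are defined by concatenation. Their letter counts are therefore linear combinations of the $|x|_a$ and the counts of linear variables.

Apply Proposition 6.1 with $I=\emptyset$. This accounts for all regular constraints, including those on nonlinear variables. It expresses the counts of all linear variables as affine functions of free parameters.

Substitute these functions into $\chi$, using (4) with $t$ in place of $|\hat y|_\square$, and add the equation $t=|\hat y|_\square$. The result is an existential one-parametric formula of exponential size. It is satisfiable for some run of the procedure exactly when $C$ is satisfiable. By [18], this can be tested in exponential space. ∎

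## 10 Decidable extensions

### 10.1 Positions

A *split* of $x$ introduces two new variables $x',x''$ with $x=x'\circ x''$. They count as linear exactly when $x$ does.

Splits express the usual operations on positions. For instance, the $\mathfrak n$-th letter of $x$ is $a$ if $x''\in a\Sigma^*$ and $|x'|+1=\mathfrak n$. Substrings use two splits. IndexOf with a constant pattern uses a split and regular constraints. Under the relaxation $C_\delta$, positions in linear variables are exact and positions in nonlinear variables are approximate.

**Proposition 10.1.** *Apart from the space bounds, Theorems 4.1 and 4.2 remain true when splits are allowed.*

*Proof.* We eliminate the splits in program order, with finitely many guesses. Consider a split of $x$.

- If $x$ is a source, make $x',x''$ sources and define $x=x'\circ x''$.
- If $x=y\circ z$, guess the operand containing the split point. If it is $y$, split $y$ and put $x'=y'$ and $x''=y''\circ z$. The other case is symmetric.
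- Let $x=T(y)[z]$; the case $x=T(y)$ is simpler. We may assume that every state of $T$ lies on an accepting path. Then the transducer $T_{s,s'}$ with initial state $s$ and final state $s'$ is functional. If the split point falls between two transitions, guess the state $s$ there, split $y$, and put
$$x'=T_{s_0,s}(y')[z],\qquad x''=T_{s,s_f}(y'')[z].$$
Otherwise it falls inside a copy of $z$. Guess the transition $s\to s'$ that writes this copy, split $y$ and $z$, and put
$$x'=T_{s_0,s}(y')[z]\circ z',\qquad x''=z''\circ T_{s',s_f}(y'')[z].$$

Recursive calls are made only on operands. Existing variables change only in that a source becomes a finite concatenation of new sources. Hence the process terminates.

The resulting constraints together have the same solutions on the original variables, and pieces of linear variables remain linear. Apply the relevant theorem to each of them. ∎

### 10.2 Word equations

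Suppose that some source variables must also satisfy an arbitrary system of word equations. Count these variables, and all variables that depend on them, as nonlinear.

**Proposition 10.2.** *In this extension, satisfiability is decidable for lower-bounded and for upper-bounded constraints without disequalities.*

*Proof.* Carry out Steps I and II of Proposition 6.1. For each sequence of guesses, let $V\subseteq\mathbb N^d$ be the set of joint count vectors of witnesses for the sources occurring in the equations.

The solutions of the equations, written with separators between the variables, form an effectively constructible indexed language [8]. A finite nondeterministic transducer can guess the witnesses and output their transitions. Hence $V$ is the Parikh image of an effectively constructible indexed language $L$.

All counts are monotone functions of the vector in $V$. We may therefore replace $V$ by its downward closure in the lower case, and by its upward closure in the upper case. Both are effectively semilinear:

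- The downward closure of $V$ is the Parikh image of the subword closure of $L$. This regular language is computable [23].
- By the Valk–Jantzen theorem [22], the minimal elements of $V$ are computable if one can decide whether $V$ has an element below a given vector in $(\mathbb N\cup\{\omega\})^d$. This is a nonemptiness test for the intersection of $L$ with a regular language, which is decidable for indexed languages [1].

Use these semilinear sets in Step III, continue with Step IV, and apply Lemma 8.1. ∎

## 11 Undecidable extensions

We reduce from Hilbert's tenth problem [19]. As in [5], over the alphabet $\{a\}$ concatenation adds lengths and $\mathsf{replaceAll}(y,a,z)$ multiplies them. Thus every positive polynomial is the length of a defined variable.

Given positive polynomials $P$ and $Q$, put $f=P^2+Q^2$ and $g=2PQ$. Then $f\ge g$ everywhere, with equality exactly at the solutions of $P=Q$.

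*Proof of Theorem 4.4(1).* Put $W=(g+2)^{\lceil1/\gamma\rceil}$. Define variables with $|x|=Wf$ and $|y|=Wg$, and impose $|x|\le|y|$. This constraint is satisfiable if $P=Q$ has a solution.

Otherwise $|x|\ge|y|+W$ everywhere. Since $W^\gamma\ge g+2>g^{1-\gamma}$, we have $|y|^{1-\gamma}<W$. So even the weakened inequality fails. The supposed algorithm would therefore decide whether $P=Q$ is solvable. ∎

*Proof of Theorem 4.4(2).* Define variables with $|x|=f$ and $|y|=g$. Then $|x|\le\mathfrak n\le|y|$ is satisfiable exactly when $P=Q$ is. ∎

*Proof of Theorem 4.4(3).* Take
$$x_1=\mathsf{replaceAll}(y_1,a,z)\ \wedge\ x_2=\mathsf{replaceAll}(y_2,a,z)\ \wedge\ y_1\in a^*\ \wedge\ y_2\in a^*,$$
and write $s=|y_1|$ and $t=|y_2|$. For every letter $c$ we have $|x_1|_c=s|z|_c$ and $|x_2|_c=t|z|_c$. The letter counts of $z$ are arbitrary. By using a separate letter for each product, we can multiply any finite number of integer terms by $s$ or by $t$.

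Solvability in $\mathbb N$ is undecidable for systems of linear equations in unknowns $u_1,\dots,u_k$ and their products $u_iu_j$. Introduce integer variables $w_{ij}$ and impose, for all $i,j$,
$$s\ge2,\qquad u_i<s,\qquad w_{ij}<s^2,$$
$$t=\sum_{l=1}^ku_l\,s^{2(l-1)},\qquad t\,u_j=\sum_{l=1}^kw_{lj}\,s^{2(l-1)}.$$
By Horner's rule, these conditions need only multiplications by $s$ and $t$.

We have $u_iu_j<s^2$, so uniqueness of expansions in base $s^2$ forces $w_{ij}=u_iu_j$. Conversely, any values of the $u_i$ extend to a solution once $s$ is large enough. Replacing $u_iu_j$ by $w_{ij}$ in the given system completes the reduction. Starting from one Diophantine equation with a parameter that defines a nonrecursive set [19] makes the alphabet fixed. ∎

## 12 Related work

**Theoretical results.** Lin and Barceló [17] decided straight-line constraints with transducers and lengths, which covers constant replacements. Chen et al. [5] introduced variable replacements and proved undecidability with lengths. Step I of Proposition 6.1 is their elimination by guessed pairs of states. Counting along runs is used in [17, 7], and Step III is a standard form of Parikh's theorem (see [16]). Formula (2) combines the two techniques.

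Givan, McAllester, Witty and Kozen [14] proved decidability of linear constraints with atoms $x\le yz$. The idea in the lower case of Lemma 8.1, that a product outgrows a linear term along an unbounded direction, is theirs. Cantone [4] proved that their NEXPTIME bound is tight. Applied directly to our exponential-size circuits, it would give only nondeterministic doubly exponential time. Raya, Hamza and Kunčak [20] treat atoms $x\le y^d$ and, separately, $x\ge y^d$.

The form of Theorem 4.1 follows the $\delta$-complete procedures of Gao, Avigad and Clarke [13], which concern bounded real domains and absolute error. Colcombet and Daviaud [10] prove a result of a similar kind for distance automata. Replacing a vector by a small one that agrees with it on all small linear forms, as in Lemma 7.1, is in the spirit of Frank and Tardos [12]. Theorem 4.3 rests on [18], and multi-parametric Presburger arithmetic is studied in [2].

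For unrestricted word equations, Gambhir [3] recently proved that length constraints are undecidable. Ciobanu and Zetzsche [9] had shown that counting disequations are decidable.

**Practical solvers.** OSTRICH [6, 15] propagates regular constraints backwards through definitions, and its cost-enriched engine [7] also propagates counts. Proposition 6.1 has the same structure. We have not implemented the procedures given here.

## 13 Conclusion

Variable replacements and length constraints can be combined in a decidable way. An arbitrarily small relative tolerance on the affected inequalities suffices, and the known exponential space bound is retained. No tolerance is needed when those inequalities all point the same way, or when there is a single variable replacement whose result is only concatenated. Theorem 4.4 shows that the immediate relaxations of these conditions are undecidable.

We have not determined the exact complexity of each fragment. The most direct next step is to add the rounding argument of Section 7 to a solver that already propagates counts.
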